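\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pe}{P_{\mathrm e}}

\begin{document}
\title{The Fair Weak Flip Conjecture\\ for the Binary Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimal codes for the binary erasure channel are known at every blocklength when there are at
most four codewords. Lin, Moser and Chen conjectured that, for every number $M\ge5$ of
codewords, the fair weak flip code is optimal. This is the code of Shannon, Gallager and
Berlekamp that uses every balanced column equally often. We prove the conjecture for $M=5$ and
$M=6$, with uniqueness. We disprove it for every odd $M\ge7$ and for all sufficiently large
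even $M$, at every blocklength for which the code exists. For odd $M\ge7$ we also locate the
transition. If each balanced column is used $\tau$ times and $\delta$ is the erasure
probability, then the code is not optimal when $\tau\ln(1/\delta)\le M^{-3}$, and it is the
unique optimal code when $\tau\ln(1/\delta)\ge2M^2$. The second statement holds for even $M$ as
well. It follows that, for odd $M\ge7$, the code can be optimal only when its error probability
is doubly exponentially small in $M$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A binary \emph{code} with $M$ codewords and blocklength $n$ is an $M\times n$ matrix of zeros
and ones. Its rows are indexed by the messages $[M]=\{1,\dots,M\}$, which are equally likely.
The binary erasure channel erases each symbol independently with probability $\delta\in(0,1)$.
We write $\Pe$ for the average error probability of maximum-likelihood decoding, and call a
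code \emph{optimal} if it minimizes $\Pe$ for the given $M$, $n$ and $\delta$. Complementing a
column or reordering the columns does not affect $\Pe$. We therefore identify a column with the
\emph{split} $\{A,A^c\}$ of $[M]$ into its ones and its zeros, and a code with a multiset of
splits. Uniqueness is meant in this sense.

Let $m=\lceil M/2\rceil$. A split is \emph{balanced} if one of its sides has $m$ elements. There
are $L=\binom{2m-1}{m}$ balanced splits. For a positive integer $\tau$, the \emph{fair weak flip
code}, or \emph{fair code}, of blocklength $n=\tau L$ contains each of them $\tau$ times. Its
codewords are equidistant and meet the Plotkin bound, so it is a binary counterpart of the
regular simplex. Shannon, Gallager and Berlekamp~\cite{sgb} used it to find the best error
exponent for a fixed number of codewords. An exponent, however, does not tell which code is best
at a given blocklength.

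Lin, Moser and Chen~\cite{lmc} determined optimal codes for the erasure channel for $M\le4$ and
every $n$. In these cases the fair code is optimal whenever it exists, and they conjectured the
same for all $M\ge5$~\cite[Section~1]{lmc}. They stated the cases $M=5$ and $M=6$ separately
as~\cite[Conjecture~54]{lmc}. They also showed that the fair code meets a Plotkin bound for sets
of $r$ codewords, for every $r$.

\textbf{Contribution.} We show that the conjecture is true for $M=5$ and $M=6$, and false for
all odd $M\ge7$ and all large even $M$ (Theorem~\ref{thm:main}). There are three arguments.
\begin{itemize}
  \item We expand the error probability around the fair code. The linear part is a sum over
    the columns, and each column enters only through its weight (Lemma~\ref{lem:column}). For
    $M=5,6$ this part outweighs the negative part of the remainder
    (Lemma~\ref{lem:moment}). The same expansion proves optimality for every $M$ once
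    $\tau\ln(1/\delta)\ge2M^2$.
  \item For odd $M\ge7$ we construct an explicit better code whenever
    $\tau\ln(1/\delta)\le M^{-3}$. It changes the multiplicity of each balanced split by at
    most one.
  \item For large even $M$ we obtain a better code, at an erasure probability close to one, by
    imposing a parity check on six codewords.
\end{itemize}
For odd $M$ the failure is not confined to unreliable transmission. It persists until the error
probability is doubly exponentially small in $M$ (Corollary~\ref{cor:small}). Finitely many
even values of $M$ remain undecided (Section~\ref{sec:long}).

\textbf{Related results.} Optimal codes with at most four codewords have also been studied for
the binary symmetric channel and the Z-channel~\cite{clm,dongyang}. For more codewords, exact
optimality is known for generalized perfect and quasi-perfect codes~\cite{vgv}, which exist only
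for special parameters. The Gaussian counterpart of our question is the weak simplex conjecture.
According to a preprint of Mulgund~\cite{mulgund}, it holds for every number of signals and
every noise level. Theorem~\ref{thm:main} shows that the erasure channel behaves differently.

\section{A Column Bound}
\label{sec:column}

Throughout, $S$ and $T$ denote subsets of $[M]$ with at least two elements. Any collection of
columns partitions $[M]$ into \emph{cells}: two messages share a cell if they agree in all these
columns. For a random partition and real numbers $z_S$,
\begin{equation}\label{eq:cells}
\sum_S\Pr(S\text{ lies in a cell})\,z_S=\E\sum_C\sum_{S\subseteq C}z_S ,
\end{equation}
where $C$ runs over the cells. For even $s\ge2$ and $c\ge1$ we have
$\sum_{r\ge s}(-1)^r\binom cr=\binom{c-1}{s-1}$, and hence
\begin{equation}\label{eq:tail}
\sum_{|S|\ge s}(-1)^{|S|}\Pr(S\text{ lies in a cell})=\E\sum_C\binom{|C|-1}{s-1}.
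\end{equation}

Let $n=\tau L$, and put
\[
\Gamma=\tau\ln(1/\delta),\qquad \lambda=n\ln(1/\delta)=L\Gamma .
\]
Let $p_S$ be the fraction of the columns that are constant on $S$. In the partition given by the
unerased columns, $S$ lies in a cell with probability $e^{-\lambda(1-p_S)}$. Given the erasure
pattern, the decoder is correct for one message in each cell. So $M\Pe=\E\sum_C(|C|-1)$, and
\eqref{eq:tail} with $s=2$ gives the formula of~\cite{lmc},
\begin{equation}\label{eq:pe}
Me^{\lambda}\Pe=\sum_S(-1)^{|S|}e^{\lambda p_S}.
\end{equation}
We also use its power series
\begin{equation}\label{eq:series}
Me^{\lambda}\Pe=\sum_{t\ge0}\frac{\lambda^t}{t!}\,G_t,\qquad G_t=\sum_S(-1)^{|S|}p_S^t ,
\end{equation}
with $0^0=1$. By~\eqref{eq:tail}, $G_t=\E\sum_C(|C|-1)$ for the partition given by $t$ columns
drawn independently and uniformly from the code. Thus $M-G_t$ is the expected number of cells of
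this partition.

We write $\Pe^\ast$ and $G_t^\ast$ for the values at the fair code. There $p_S$ depends only on
$r=|S|$, and we call it $q_r$. The $q_r$ are nonincreasing, and $q_r=0$ for $r>m$. With
\[
x_S=p_S-q_{|S|},\qquad a_r=e^{\lambda q_r},
\]
formula~\eqref{eq:pe} becomes
\begin{equation}\label{eq:diff}
Me^{\lambda}(\Pe-\Pe^\ast)=\sum_S(-1)^{|S|}a_{|S|}\big(e^{\lambda x_S}-1\big).
\end{equation}
Let $N_r$ be the number of balanced splits that have $r$ given messages on one side and one more
given message on the other side. Then
\begin{equation}\label{eq:ratio}
a_r/a_{r+1}=e^{\Gamma N_r}\ge e^{\Gamma}\qquad\text{for }2\le r\le m .
\end{equation}

\begin{lemma}[Column bound]\label{lem:column}
Let $M\ge5$, let $\beta$ be the fraction of unbalanced columns, and let
$D_r=\sum_{|S|=r}x_S$. Put $\kappa_r(w)=\binom wr+\binom{M-w}{r}$.
\begin{enumerate}
\item[(i)] $D_r$ is the average of $\kappa_r(w)-\kappa_r(m)$ over the columns, where $w$ is the
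  weight of the column. In particular, $0\le D_r\le\binom Mr\beta$ and $D_2\ge\beta$.
\item[(ii)] If $|S|$ is odd, then $2x_S=\sum_{T\subsetneq S}(-1)^{|T|}x_T$.
\item[(iii)] If $\beta=0$ and $x_S=0$ whenever $|S|=m$, then the code is fair.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
A column of weight $w$ is constant on exactly $\kappa_r(w)$ sets of size $r$. The integer-valued
function $\kappa_r$ is convex and symmetric about $M/2$, and it is strictly convex for $r=2$.
This proves~(i).

For a split $\{A,A^c\}$ and any $U\subseteq[M]$, let
$k_U=\mathbf 1\{U\subseteq A\}+\mathbf 1\{U\subseteq A^c\}$. Inclusion--exclusion gives
$k_S=\sum_{U\subseteq S}(-1)^{|U|}k_U$. Average this over the code and subtract the average over
the fair code. The terms with $|U|\le1$ cancel, and (ii) follows.

A balanced column is constant on a set $S$ of size $m$ exactly when it is the split
$\{S,S^c\}$. This proves~(iii).
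\end{IEEEproof}

Part~(i) is the counting behind the Plotkin bounds of~\cite{lmc}. We use it as follows. Replace
each term of~\eqref{eq:pe}, or of $G_t$, by its tangent at the fair code. The slopes act as
Lagrange multipliers that depend only on $|S|$, so the resulting linear function is a
combination of the $D_r$. In it the columns no longer interact, and each contributes a function
of its weight. The tangent is not a lower bound for the terms with odd $|S|$, and the work lies
in controlling these terms by~(ii).

\section{The Fair Code Theorem}
\label{sec:theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $M_0$ such that the following holds. Let $M\ge5$, $\tau\ge1$,
$n=\tau L$, $\delta\in(0,1)$ and $\Gamma=\tau\ln(1/\delta)$.
\begin{enumerate}
\item[(a)] If $M\in\{5,6\}$, the fair code is the unique optimal code.
\item[(b)] If $M\ge7$ is odd and $\Gamma\le M^{-3}$, the fair code is not optimal.
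\item[(c)] If $M\ge M_0$ is even and $\Gamma=L^{-3/2}$, the fair code is not optimal.
\item[(d)] If $\Gamma\ge2M^2$, the fair code is the unique optimal code.
\end{enumerate}
\end{theorem}

Part~(a) holds because the fair code minimizes every coefficient of the
series~\eqref{eq:series}, as the next lemma states. In part~(b) we choose a perturbation for
which only three or four sizes $|S|$ contribute to~\eqref{eq:diff}. In part~(c) we lower $G_3$,
and $\Gamma$ is chosen so that this coefficient decides the comparison. Part~(d) is proved in
Section~\ref{sec:long}.

\begin{lemma}[Moment inequality]\label{lem:moment}
Let $M\in\{5,6\}$, and suppose that no column is constant on $[M]$. Then $G_t\ge G_t^\ast$ for
all $t\ge0$. If $G_3=G_3^\ast$, the code is fair.
\end{lemma}

We postpone the proof of the lemma to Section~\ref{sec:moment}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a)]
By~\eqref{eq:series} and Lemma~\ref{lem:moment}, every code that has no constant column and is
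not fair satisfies $\Pe>\Pe^\ast$. If a code has constant columns, replace them by columns of
weight one. This refines every partition, so it does not increase $\Pe$. The new code is not
fair, and so again $\Pe>\Pe^\ast$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
\emph{The code.} Here $M=2m-1$ with $m\ge4$. We represent a balanced split by its side $A$ of
size $m-1$. Choose $h\in\{3,4\}$ so that $j=m-h$ is odd; then $j\ge1$. Form the pairs
$\{1,2\},\dots,\{2j-1,2j\}$, and let $W$ be the set of the other $2h-1$ messages. Define
\[
\varepsilon(A)=\prod_{i=1}^{j}\big(\mathbf 1\{2i-1\in A\}-\mathbf 1\{2i\in A\}\big).
\]
Such products are the basic null designs of Graver and Jurkat~\cite{graverjurkat}. The value
$\varepsilon(A)$ is $\pm1$ if $A$ consists of one element of each pair and $h-1$ elements of
$W$, and it is $0$ otherwise. Exchanging the two elements of a pair changes its sign, so
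$\sum_A\varepsilon(A)=0$. Hence the code that contains each balanced split
$\tau+\varepsilon(A)$ times has blocklength $n$.

\emph{Its error probability.} For this code,
\[
nx_S=\sum_A\varepsilon(A)\big(\mathbf 1\{S\subseteq A\}+\mathbf 1\{S\subseteq A^c\}\big).
\]
If $S$ contains a pair, every term is zero. If $S$ misses a pair, the terms cancel under the
exchange of that pair. So suppose that $S$ consists of one element of each pair and $r$ elements
of $W$, and define $\varepsilon(S)=\pm1$ by the same product. Among the sets $A$ with
$\varepsilon(A)\ne0$, there are $\binom{2h-1-r}{h-1-r}$ that contain $S$, and they have sign
$\varepsilon(S)$. There are $\binom{2h-1-r}{h-r}$ whose complement contains $S$. They have sign
$-\varepsilon(S)$, because $j$ is odd. Thus $nx_S=-\varepsilon(S)\,d_r$, where
\[
d_r=\binom{2h-1-r}{h-r}-\binom{2h-1-r}{h-1-r}.
\]
We have $d_r=0$ for $r=0$ and for $r>h$. The values $(d_1,\dots,d_h)$ are $(2,2,1)$ for $h=3$
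and $(5,5,3,1)$ for $h=4$. Half of the $2^j$ choices from the pairs have each sign. With
$c(d)=\cosh(d\ln\delta)-1$, formula~\eqref{eq:diff} therefore reads
$Me^{\lambda}(\Pe-\Pe^\ast)=2^jJ$, where
\[
J=\sum_{r=1}^{h}(-1)^{r+1}\binom{2h-1}{r}a_{j+r}\,c(d_r).
\]

\emph{The sign.} The ratio $c(d)/d^2$ increases in $d>0$, and $a_{j+3}\le a_{j+2}$. For $h=3$
this gives
\begin{align}
J&=5a_{j+1}c(2)-10a_{j+2}c(2)+10a_{j+3}c(1)\notag\\
&\le5c(2)\big(a_{j+1}-\tfrac32a_{j+2}\big).\label{eq:h3}
\end{align}
For $h=4$ we drop the negative term $r=4$ and obtain
\begin{align*}
J&\le7a_{j+1}c(5)-21a_{j+2}c(5)+35a_{j+3}c(3)\\
&\le7c(5)\big(a_{j+1}-\tfrac65a_{j+2}\big).
\end{align*}
Since $M$ is odd,
\[
N_r=\binom{M-r-1}{m-r}+\binom{M-r-1}{m-r-1}=\binom{M-r}{m-r}.
\]
So $N_{j+1}=\binom{m+h-2}{h-1}\le\binom{m+2}{3}\le M^3/6$. By~\eqref{eq:ratio},
$a_{j+1}/a_{j+2}\le e^{1/6}<6/5$. Hence $J<0$ in both cases.
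\end{IEEEproof}

The smallest instance is $M=7$ and $n=35$. The better code omits the ten triples that contain
message $2$ but not message $1$, and repeats the ten triples that contain $1$ but not $2$. Here
$a_2/a_3=\delta^{-10}$, so by~\eqref{eq:h3} this code beats the fair code whenever
$\delta^{10}>2/3$, for example at $\delta=0.97$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(c)]
Here $M=2m$ and $\lambda=L^{-1/2}$. All limits are for $M\to\infty$, and none depends on $\tau$.

\emph{The code.} Let $\chi(A)=(-1)^{|A\cap\{1,\dots,6\}|}$. Since $\chi(A)=\chi(A^c)$, this is a
function of the split. Let $\bar\chi$ be its average over the balanced splits. Six fixed entries
of a uniformly random balanced column are asymptotically independent fair bits, so
$\bar\chi\to0$. Start from the function $1-\chi$, and change its value to $1$ on $|\bar\chi|L$
of the splits on which $\chi$ takes its more frequent value. The resulting function $f$ has
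values in $\{0,1,2\}$ and average $1$. Our code contains each balanced split $\tau f$ times.

Let $A_1,A_2,\dots$ be independent, each a random side of a random column of the code. Put
$P_t=\Pr(A_1\cap\dots\cap A_t=\emptyset)$. Then $t$ random columns give $2^t(1-P_t)$ cells on
average. Both our code and the fair code have $P_0=P_1=0$. So~\eqref{eq:series} gives
\begin{equation}\label{eq:even}
Me^{\lambda}(\Pe-\Pe^\ast)=\sum_{t\ge2}\frac{(2\lambda)^t}{t!}\,(P_t-P_t^\ast).
\end{equation}

\emph{Three columns with empty intersection.} Let $(A_1,A_2,A_3)$ now be uniform among the
triples of $m$-sets with empty intersection. Then
\[
P_3/P_3^\ast=\E\,f(A_1)f(A_2)f(A_3).
\]
These triples are also counted in Roux's bound for covering arrays; see~\cite{sloane}. We view a
triple as an $M\times3$ binary matrix with balanced columns and no row $111$. The empirical
distribution $\pi$ of its rows has $\pi(111)=0$ and three uniform marginals. Let
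$g=(1+\sqrt5)/2$ and $Z=1+3g+3g^2=4+6g$, and put
\[
\pi_\ast(v)=g^{v_1+v_2+v_3}/Z\qquad\text{for }v\ne111 .
\]
The marginals of $\pi_\ast$ are uniform, because $g+2g^2=Z/2$. Every distribution $\pi$ with the
two properties above has entropy at most
$-\sum_v\pi(v)\ln\pi_\ast(v)=\ln(Zg^{-3/2})$, with equality only for $\pi=\pi_\ast$. There are
empirical distributions that converge to $\pi_\ast$: with $b=\lfloor M\pi_\ast(110)\rfloor$,
take each row of weight two $b$ times, each row of weight one $m-2b$ times, and the zero row
$3b-m$ times.

There are at most $(M+1)^8$ empirical distributions. One with entropy $\mathsf H$ is attained by
between $(M+1)^{-8}e^{M\mathsf H}$ and $e^{M\mathsf H}$ matrices~\cite[Section~11.1]{coverthomas}.
It follows that $\pi\to\pi_\ast$ in probability, and that
\begin{equation}\label{eq:rho}
P_3^\ast=\rho^{M+o(M)},\qquad\rho=\frac{Z}{8g^{3/2}}>0.83 .
\end{equation}
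The rows are exchangeable, so the first six converge in distribution to six independent samples
from $\pi_\ast$.

\emph{The gain.} By symmetry each $A_i$ is a uniform $m$-set. So replacing $f$ by $1-\chi$
changes $P_3/P_3^\ast$ by at most $24|\bar\chi|$. Let $\theta_k$ be the mean of
$(-1)^{v_1+\dots+v_k}$ under $\pi_\ast$. Then $\theta_1=0$,
\[
\theta_2=\frac{1-g-g^2}{Z}=-\frac{2g}{Z},\qquad\theta_3=\frac{1-3g+3g^2}{Z}=\frac4Z .
\]
Expanding $\prod_i(1-\chi(A_i))$ gives $P_3/P_3^\ast\to1-\eta$, where
\[
\eta=\theta_3^6-3\theta_2^6=64\,(64-3g^6)/Z^6 .
\]
Since $g^6=8g+5<18$, we have $\eta>0$.

Two $m$-sets are disjoint only if they are complementary, and $f\le2$. So $P_2\le1/L=\lambda^2$,
and the term $t=2$ of~\eqref{eq:even} is at most $2\lambda^4$. The terms $t\ge4$ sum to at most
$\lambda^4\sum_{t\ge4}2^t/t!\le2\lambda^4$. Hence
\[
Me^{\lambda}(\Pe-\Pe^\ast)\le\lambda^3\Big(4\lambda-\tfrac43\big(\eta+o(1)\big)P_3^\ast\Big).
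\]
As $\lambda=2^{-M/2+o(M)}$ and $\rho>2^{-1/2}$, \eqref{eq:rho} shows that the right side is
negative for all large $M$.
\end{IEEEproof}

\section{Proof of the Moment Inequality}
\label{sec:moment}

We prove Lemma~\ref{lem:moment} in five steps. Step~1 writes $G_t-G_t^\ast$ as a linear part
plus an average of quadratic forms, one for each cell. Step~2 bounds these forms from below.
Step~3 treats $t\ge3$, Step~4 treats $t\le2$, and Step~5 treats the case of equality.

For $M\in\{5,6\}$ we have $m=3$, $q_2=0.4$, $q_3=0.1$ and $q_r=0$ for $r\ge4$. Let $u_i$ be the
fraction of the columns whose smaller side has $i$ elements. By Lemma~\ref{lem:column}(i),
$(D_2,D_3,D_4)$ equals $(2u_1,3u_1,u_1)$ for $M=5$, and it equals
$(4u_1+u_2,\,8u_1+2u_2,\,5u_1+u_2)$ for $M=6$. In both cases
\begin{equation}\label{eq:D}
D_3\le2D_2,\qquad D_4\le\tfrac54D_2 .
\end{equation}

\emph{Step 1: the expansion.} For $t\ge2$ and $x=p-q$,
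\[
p^t-q^t=tq^{t-1}x+x^2\sum_{k=0}^{t-2}(t-1-k)\,p^kq^{t-2-k}.
\]
Let $\E_k$ refer to the partition given by $k$ random columns of the code and $t-2-k$ random
columns of the fair code, all independent. In this partition $S$ lies in a cell with probability
$p_S^k\,q_{|S|}^{t-2-k}$. So~\eqref{eq:cells} gives
\begin{align}
G_t-G_t^\ast&=t\big(0.4^{t-1}D_2-0.1^{t-1}D_3\big)\notag\\
&\quad+\sum_{k=0}^{t-2}(t-1-k)\,\E_k\sum_CH(C),\label{eq:expand}
\end{align}
where $H(C)=\sum_{S\subseteq C}(-1)^{|S|}x_S^2$.

\emph{Step 2: cells with at most five messages.} Let $s=|C|\in\{3,4,5\}$. In this step $e$ runs
over the pairs in $C$ and $T$ over the triples in $C$. Put
\[
\sigma=\sum_ex_e,\qquad Q=\sum_ex_e^2,\qquad\sigma_i=\sum_{e\ni i}x_e .
\]
By Lemma~\ref{lem:column}(ii), $2x_T=\sum_{e\subset T}x_e$. Each pair lies in $s-2$ triples, and
two pairs with a common element lie in one triple. Hence
$4\sum_Tx_T^2=(s-4)Q+\sum_i\sigma_i^2$. The form $\sum_i\sigma_i^2$ comes from the incidence
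matrix of the complete graph on $C$. It has eigenvalue $2s-2$ on the constant vector, and its
other eigenvalues are $s-2$ or $0$. So $\sum_i\sigma_i^2\le(s-2)Q+2\sigma^2/(s-1)$, and
\begin{equation}\label{eq:form}
Q-\sum_Tx_T^2\ge\frac{5-s}{2}\,Q-\frac{\sigma^2}{2(s-1)} .
\end{equation}

For $s=3$ we have $\sigma^2\le3Q$. Together with the trivial cases $|C|\le2$, this gives
\begin{equation}\label{eq:small}
H(C)\ge\tfrac14\sum_{e\subseteq C}x_e^2\qquad\text{for }|C|\le3 .
\end{equation}

For $s=4$ we have $\sigma^2\le6Q$, so~\eqref{eq:form} is at least $-\sigma^2/12$. Let
$p=p_C=x_C$. A column that is constant on $C$ is constant on all six pairs, and any other column
is constant on two or three of them. Since $6q_2=2.4$, we get $-0.4\le\sigma\le0.6+3p$. Hence
\[
H(C)\ge p^2-\frac{(0.6+3p)^2}{12}=\frac{(p-0.6)^2}{4}-0.12>-\frac18 .
\]

For $s=5$, let again $p=p_C$, and let $v$ be the fraction of the columns that separate one
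element of $C$ from the other four. Counting constant pairs gives $\sigma=2v+6p$. The values
$x_S$ of the five subsets of size four sum to $v+5p$. By~\eqref{eq:form} and the
Cauchy--Schwarz inequality,
\begin{align}
H(C)&\ge-\frac{(2v+6p)^2}{8}+\frac{(v+5p)^2}{5}-p^2\notag\\
&=-0.3v^2-vp-0.5p^2 .\label{eq:five}
\end{align}
This is at least $-(v+p)^2/2\ge-1/2$. In all cases,
\begin{equation}\label{eq:large}
H(C)\ge-\frac18\binom{|C|}{4}\qquad\text{for }|C|\le5 .
\end{equation}

\emph{Step 3: the case $t\ge3$.} Let $\bar p$ be the largest $p_S$ with $|S|=4$. A cell that
contains such a set contributes at least $3$ to $\sum_C(|C|-1)$, so $G_t\ge3\bar p^{\,t}$. Also
$G_t^\ast<15\cdot0.4^t$. Thus $G_t>G_t^\ast$ if $\bar p^{\,t}\ge5\cdot0.4^t$, and we may assume
that
\[
\bar p\le0.4\cdot5^{1/t}.
\]
For $k\le t-3$ the partition in~\eqref{eq:expand} uses a balanced column. Its cells have at most
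three elements, so these terms are nonnegative by~\eqref{eq:small}. For $k=t-2$ the partition
uses a nonconstant column, so its cells have at most five elements. By~\eqref{eq:large},
\eqref{eq:cells} and~\eqref{eq:D}, this term is at least
\begin{align*}
-\frac18\sum_{|S|=4}p_S^{t-2}&\ge-\frac18\,\bar p^{\,t-3}D_4\\
&\ge-\frac{5}{32}\,5^{1-3/t}\,0.4^{t-3}D_2 .
\end{align*}
By~\eqref{eq:D}, the linear part of~\eqref{eq:expand} is at least
$\frac78\,t\,0.4^{t-1}D_2=0.14\,t\,0.4^{t-3}D_2$. It remains to note that
\begin{equation}\label{eq:numbers}
\frac{5}{32}\,5^{1-3/t}<0.14\,t\qquad\text{for }t\ge3 .
\end{equation}
For $t\le5$ the left side is below $10/32<0.42$. For $t\ge6$ it is below $25/32<0.84$. So
$G_t\ge G_t^\ast$.

\emph{Step 4: the case $t\le2$.} Every code without constant columns has $G_0=M-1$ and
$G_1=M-2$. Let $t=2$. For $M=5$, \eqref{eq:expand} and~\eqref{eq:five} with $v=u_1$ and $p=0$
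give
\[
G_2-G_2^\ast=u_1+H([5])\ge u_1-0.3u_1^2\ge0 .
\]

For $M=6$ we use Lubell's random chain~\cite{lubell}. Call two distinct splits \emph{nested} if
a side of one is contained in a side of the other. Two nonconstant columns give two cells if
they are equal, three if they are nested, and four otherwise. For two random columns of the
code, therefore,
\[
G_2=2+2\Pr(\text{equal})+\Pr(\text{nested}),\qquad G_2^\ast=2+\tfrac15 .
\]
Order the six messages uniformly at random. Say that a split \emph{occurs} if one of its sides
is an initial segment. A split $\alpha$ with a side of size $w$ occurs with probability
$o_\alpha=2/\binom6w\ge1/10$. Let $\mu_\alpha$ be the fraction of the columns equal to $\alpha$,
and let $Y=\sum_\alpha\mu_\alpha\mathbf 1\{\alpha\text{ occurs}\}/o_\alpha$. Then $\E Y=1$. Two
distinct splits $\alpha,\alpha'$ can both occur only if they have sides $A\subsetneq A'$, of
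sizes $w<w'$. In that case both occur with probability
\[
\frac{2}{\binom{6}{w'}\binom{w'}{w}}
\le\frac{\binom6w}{2(w+1)}\,o_\alpha o_{\alpha'}\le\frac52\,o_\alpha o_{\alpha'} .
\]
Hence
\[
1\le\E Y^2\le10\Pr(\text{equal})+\tfrac52\Pr(\text{nested})\le5\,(G_2-2),
\]
which is $G_2\ge G_2^\ast$.

\emph{Step 5: equality.} Suppose that $G_3=G_3^\ast$. Since~\eqref{eq:numbers} is strict, Step~3
shows that $D_2=0$ and that the term $k=0$ of~\eqref{eq:expand} vanishes. The first fact gives
$\beta=0$. Every pair $e$ lies on one side of some balanced split, so the second fact
and~\eqref{eq:small} give $x_e=0$ for all pairs. By parts~(ii) and~(iii) of
Lemma~\ref{lem:column}, the code is fair. \hfill\IEEEQEDclosed

\section{Long Codes and Outlook}
\label{sec:long}

When $\Gamma$ is large, the weights $a_r$ in~\eqref{eq:diff} decrease quickly
by~\eqref{eq:ratio}. We can then absorb the sets of odd size into the smaller sets of even size,
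one size at a time.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(d)]
Consider a code with $\Pe\le\Pe^\ast$. We show that it is fair. Put $y_S=\lambda x_S$ and
$u=\lambda\beta$. Let $R(y)=e^y-1-y$ and $\psi(y)=\min(y^2,|y|)$. For all real $y$,
\begin{equation}\label{eq:R}
\tfrac13\psi(y)\le R(y)\le e^{\max(y,0)}\,\psi(y).
\end{equation}
Let $s_0$ be the least even integer greater than $m$; then $s_0\le M$. For even $s$ with
$2\le s\le s_0$, let $\Delta_s$ be the part of the sum~\eqref{eq:diff} with $|S|<s$. Let $B_s$
be the largest of the number $a_2u$ and the numbers $a_{|T|}\psi(y_T)$ with $|T|$ even and less
than $s$.

\emph{An upper bound.} By~\eqref{eq:tail}, the part of the sum~\eqref{eq:pe} over the sets of
size at least $s$ is at least $e^{\lambda p_S}=a_se^{y_S}$, for every $S$ of size $s$. For the
fair code this part is at most $2^Ma_s$. Since $\Pe\le\Pe^\ast$,
\begin{equation}\label{eq:upper}
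\Delta_s+a_se^{y_S}\le2^Ma_s\qquad\text{for }|S|=s .
\end{equation}

\emph{A lower bound.} We claim that, for even $s$ with $4\le s\le s_0$,
\begin{equation}\label{eq:claim}
\Delta_s\ge B_s/6,
\end{equation}
and that every $S$ of odd size less than $s$ satisfies
\begin{equation}\label{eq:odd}
y_S\le M^2,\qquad a_{|S|}\psi(y_S)\le4^Me^{-\Gamma}B_s .
\end{equation}
Let $s\le m$ be even, and suppose that $s=2$ or that the claim holds for $s$. We prove it for
$s+2$.

Since $\Delta_s\ge0$, \eqref{eq:upper} gives $y_T\le M$ for $|T|=s$. For $|T|<s$,
\eqref{eq:upper}--\eqref{eq:odd} give $a_{|T|}\psi(y_T)\le B_s\le6\cdot2^Ma_s$.
By~\eqref{eq:ratio}, $\psi(y_T)\le6\cdot2^Me^{-\Gamma}\le4^{-M}$, and so $|y_T|\le2^{-M}$. Now
let $|S|=s+1$. In Lemma~\ref{lem:column}(ii) the subsets of size $s$ have positive sign. Hence
$2y_S\le(s+1)M+1$, and $y_S\le M^2$. The same identity gives
$\psi(y_S)\le4^M\max_{T\subsetneq S}\psi(y_T)$. Each such $T$ has
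$a_{|S|}\le e^{-\Gamma}a_{|T|}$ and $a_{|T|}\psi(y_T)\le B_{s+2}$. This proves~\eqref{eq:odd}
for $s+2$.

Next, write $e^y-1=y+R(y)$ in $\Delta_{s+2}$. By Lemma~\ref{lem:column}(i) and~\eqref{eq:R}, the
sets $T$ of even size contribute at least
\[
a_2u+\tfrac13\sum_{|T|\le s,\ |T|\text{ even}}a_{|T|}\psi(y_T)\ge\tfrac13B_{s+2}.
\]
For the sets of odd size, the linear terms subtract at most
$2^Ma_3u\le2^Me^{-\Gamma}B_{s+2}$. By~\eqref{eq:R} and~\eqref{eq:odd}, their remainders subtract
at most $8^Me^{M^2-\Gamma}B_{s+2}$. As $\Gamma\ge2M^2$ and $M\ge5$, these two amounts sum to at
most $B_{s+2}/6$. This proves~\eqref{eq:claim} for $s+2$.

\emph{The sets of size at least $s_0$.} Let $B=B_{s_0}$. Since $a_{s_0}=1$, \eqref{eq:upper}
and~\eqref{eq:claim} give $B\le6\cdot2^M$. Since $a_2\ge e^{\Gamma}$, we get
$u\le e^{-\Gamma}B\le1$. Only an unbalanced column can be constant on a set $S$ with
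$|S|\ge s_0$. So such a set has $a_{|S|}=1$ and $0\le y_S\le u$, and its term
in~\eqref{eq:diff} is at least $-2u$. Altogether,
\[
0\ge Me^{\lambda}(\Pe-\Pe^\ast)\ge\big(\tfrac16-2^{M+1}e^{-\Gamma}\big)B .
\]
The factor in parentheses is positive, so $B=0$. Thus $\beta=0$ and, with~\eqref{eq:odd},
$x_S=0$ for all $|S|\le m$. By Lemma~\ref{lem:column}(iii), the code is fair.
\end{IEEEproof}

For odd $M\ge7$, parts~(b) and~(d) place the transition between $\lambda=L/M^3$ and
$\lambda=2M^2L$, where $L$ has order $2^M/\sqrt M$. Reliable transmission needs only $\lambda$
of order $\ln M$.

\begin{corollary}\label{cor:small}
Let $M\ge7$ be odd. If the fair code is optimal, then
\[
\Pe^\ast<\frac M2\exp\Big(-\frac{L}{2M^3}\Big).
\]
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:main}(b), $\lambda>L/M^3$. Since $|C|-1\le\binom{|C|}{2}$ for every cell,
$M\Pe^\ast\le\binom M2e^{-\lambda(1-q_2)}$. Finally, $q_2=(m-1)/(2m-1)<1/2$.
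\end{IEEEproof}

\textbf{Outlook.} Together with~\cite{lmc}, Theorem~\ref{thm:main} decides the conjecture for
every $M$ except the even values with $8\le M<M_0$. We have not computed $M_0$. The proof of
Lemma~\ref{lem:moment} stops at $M=6$, because for larger $M$ a balanced column leaves a cell
with at least four messages, and $H$ can be negative on such a cell.

For even $M$, our counterexample needs an erasure probability very close to one. We do not know
whether Corollary~\ref{cor:small} has an analogue for large even $M$. The construction of
part~(b) does not carry over: for odd $j$ the product $\varepsilon$ changes sign under
complementation, so it defines a function of the split only when the two sides can be told apart
by their sizes.

For $M=5$ and $M=6$, Lin, Moser and Chen also conjectured optimal codes at the blocklengths that
are not multiples of $10$~\cite[Conjecture~55]{lmc}. No fair code exists at these blocklengths,
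and our results do not settle that conjecture.

\end{document}
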